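\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\deff}[1]{\textbf{#1}}
\newcommand{\free}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{id}}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Exp}{E}
\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother
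\setenumerate[1]{label=(\roman*)}

\title[Giant summands via shattered subsets]{Giant summands of zero-dimensional persistence modules via shattered subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of magnitude of the largest indecomposable summand of the zero-dimensional density-Rips persistence module of a random sample with noisy function values. Like Alonso and Kerber, we control idempotent endomorphisms through the clustering behavior of the points. Their rooted subsets produce idempotents. We introduce \textit{shattered subsets}, which rule them out.

For $n$ points in $\bR^d$, $d\geq 2$, and under a weak continuity assumption, we prove that with high probability one summand has $\Theta(n)$ generators, over every field. Such a summand remains in every sufficiently accurate approximation of the scale parameter. For uniform samples, every approximation within an arbitrary constant factor in both parameters still has a summand of polynomial size.
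\end{abstract}

\maketitle

\section{Introduction}

A persistence module in one parameter breaks into intervals, which can be stored, drawn and compared one at a time. With two parameters, typically scale and density, the indecomposable pieces can be arbitrarily large~\cite{BE}, and their classification is a wild problem~\cite{BBOS20}. For many purposes, though, the pieces need not be intervals. If they are \emph{small}, then a decomposition algorithm~\cite{DX,DJK} replaces one large computation by many cheap ones.

One may also give up exactness. Bauer and Scoccola~\cite{BS} show that an arbitrarily small perturbation makes a finitely presented module indecomposable, which suggests that large summands could be artifacts. Bjerkevik~\cite{Bje} therefore proposes to simplify a module before decomposing it, and Loiseaux, Carri\`ere and Blumberg~\cite{LCB} approximate modules by sums of intervals. The following question is implicit in these works.

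\begin{question}\label{q:main}
How large is the largest indecomposable summand of the persistence module of $n$ random points? Does it become small if we are allowed to replace the module by an approximation?
\end{question}

What is known for random samples concerns intervals. In the zero-dimensional density-Rips module, Alonso and Kerber~\cite{AK} find at least $(1/4-o(1))n$ interval summands in expectation. Alonso, Kerber and Skraba~\cite{AKS} prove that, with high probability, not every summand is an interval. Both arguments look at configurations of a bounded number of points, and leave open whether the largest summand is tiny or macroscopic. We know of no earlier lower bound for random point samples that grows with $n$.

\subparagraph{Contributions.}
We answer Question~\ref{q:main} for zero-dimensional density-Rips modules in $\bR^d$, $d\geq2$, when the function values carry noise.

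With high probability, \emph{one indecomposable summand has a constant fraction of all generators} (Theorem~\ref{thm:linear}). This is optimal up to the constant. It holds for independent random function values, and also for a continuous function plus independent noise with an arbitrary density, however concentrated. The interval count of~\cite{AK} is valid for every function, so a giant summand and linearly many intervals occur together.

The giant summand is not an artifact. There is a factor $\lambda_0>1$, depending only on $d$, such that every module that approximates the scale parameter within $\lambda_0$ has a summand of linear size too. For uniform samples we can allow any constant factor $\lambda$, in both parameters, and still find a summand of size $n^\gamma$, where $\gamma>0$ depends on $\lambda$ and $d$ (Theorem~\ref{thm:polynomial}). Hence no method of simplification with bounded multiplicative error breaks these modules into small pieces.

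Our approach resembles that of~\cite{AK}: an idempotent is determined by its values on the points, and one should ask at the level of sets which values the clusters permit. There, a point that always merges with the same partner yields an idempotent. We look at the opposite behavior. A set of points is \emph{shattered} if any two of its points are at some grade in a common cluster while any third one is isolated. On a shattered set, linear algebra offers no idempotents beyond those that come from sets (Corollary~\ref{cor:converse}).

Two probabilistic facts then complete the proof. Early points get shattered, because the later points give them a fresh chance at every scale. And the resulting constraints spread over long distances, because two subcritical grades can percolate together although neither does alone.

\subparagraph{Related work.}
The persistent sets that we use are the multiparameter hierarchical clusterings of Carlsson and M\'emoli~\cite{CM}; see also~\cite{CKMW}. Bindua, Br\"ustle and Scoccola~\cite{BBS} use idempotents of sets to decompose zero-dimensional homology over rooted trees. Bauer, Botnan, Oppermann and Steen~\cite{BBOS25} study which modules can occur as summands of zero-dimensional homology. These results are deterministic, as are the large indecomposables constructed in~\cite{BE}.

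On the probabilistic side we use the standard block renormalization of percolation theory~\cite{LSS,PP}. Lemma~\ref{lem:sprinkle} is a sprinkling argument, in the spirit of the enhancements of Aizenman and Grimmett~\cite{AG}.

\section{Preliminaries}

\subparagraph{From marked points to persistence modules.}
Let $K$ be a field and let $P=[0,\infty)\times(0,\infty)$, with the product order. Its elements are \deff{grades}. A \deff{persistence module} is a functor $N$ from $P$ to finite dimensional $K$-vector spaces, and its \deff{size} is $\sup_p\dim N_p$. Every such module is a direct sum of indecomposable ones~\cite{BCB}.

A \deff{marked point set} is a finite set $X\subset\bR^d$ with an injective function $f\colon X\to(0,\infty)$. We call $f(x)$ the \deff{mark} of $x$, and points with smaller marks are \deff{older}. We write $X_\sigma$ for the set of points with mark at most $\sigma$. For $Y\subset\bR^d$, the graph $\cG_\eps(Y)$ joins the points of $Y$ at distance at most $\eps$.

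The \deff{clusters} at the grade $(\eps,\sigma)$ are the connected components of $\cG_\eps(X_\sigma)$. They form the \deff{density-Rips persistent set} $S$. Taking free vector spaces gives the module $\free S$, which is the zero-dimensional homology of the density-Rips bifiltration. It has one generator for each $x\in X$, at the grade $(0,f(x))$. The size of a summand of $\free S$ is its dimension at $(0,\max f)$, which is its number of generators. In particular, the size is at most $|X|$.

\subparagraph{Approximations.}
Let $\lambda,\lambda'\geq1$. A module $N$ is a \deff{$(\lambda,\lambda')$-approximation} of $\free S$ if there are natural maps
\[
u\colon(\free S)_{(\eps,\sigma)}\to N_{(\lambda\eps,\lambda'\sigma)},\qquad
v\colon N_{(\eps,\sigma)}\to(\free S)_{(\lambda\eps,\lambda'\sigma)}
\]
whose composites, in either order, are internal maps. This is an interleaving in logarithmic coordinates. The module $\free S$ is an approximation of itself for all $\lambda,\lambda'$. Multiplying all distances, or all marks, by a constant does not affect the notion.

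\subparagraph{Percolation.}
From now on $d\geq2$. An event holds \deff{with high probability} if its probability tends to $1$. We use two standard results. For the first, see~\cite[Chapters 9 and 10]{Pen} and~\cite{PP}.

\begin{theorem}\label{thm:perc}
There is a critical intensity $\nu_c\in(0,\infty)$ with the following properties. Let $H$ be a Poisson process of intensity $\nu$ on $\bR^d$, and let $s\to\infty$.
\begin{enumerate}
\item If $\nu<\nu_c$, then with high probability no component of $\cG_1(H\cap[0,s]^d)$ has diameter greater than $\sqrt s$.
\item If $\nu>\nu_c$, then with high probability exactly one component of $\cG_1(H\cap[0,s]^d)$ has diameter greater than $\sqrt s$, and its diameter is at least $s/2$. Moreover, the probability $\theta(\nu)$ that $0$ lies in an infinite component of $\cG_1(H\cup\{0\})$ is positive.
\end{enumerate}
\end{theorem}

The second combines the domination theorem of Liggett, Schonmann and Stacey~\cite{LSS} with the giant component of site percolation at high density~\cite{DP}.

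\begin{theorem}\label{thm:sites}
There is a $q<1$, depending only on $d$, such that the following holds. Suppose that each site of $\{1,\dots,m\}^d$ is open with probability at least $q$, and that its state is independent of the joint state of the sites at $\ell^\infty$-distance at least $7$. Then with high probability as $m\to\infty$, uniformly over all such laws, at least $m^d/2$ open sites form a connected set in the grid.
\end{theorem}

We let $\Pi$ be a Poisson process of unit intensity on $\bR^d\times(0,\infty)$, and we read the last coordinate as a mark. Thus the set $\Pi_\sigma\subset\bR^d$ of points with mark at most $\sigma$ is a Poisson process of intensity $\sigma$. The law of $\Pi$ is invariant under $(x,t)\mapsto(rx,r^{-d}t)$ for every $r>0$. Expected numbers of tuples of points are computed with the Mecke formula~\cite[Theorem 4.4]{LP}.

\section{Endomorphisms and shattered subsets}\label{sec:shattered}

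Fix a marked point set $(X,f)$ and numbers $\kappa,\kappa'\geq1$. To treat approximations together with $\free S$ itself, we let endomorphisms shift the grade.

\begin{definition}
A \deff{$(\kappa,\kappa')$-endomorphism} is a natural family of linear maps $\varphi\colon(\free S)_{(\eps,\sigma)}\to(\free S)_{(\kappa\eps,\kappa'\sigma)}$. Its \deff{matrix} is given by $\varphi(x)=\sum_{y\in X}\varphi(x,y)\,y$, where $x\in X$ is viewed as a generator. For $C\subseteq X$ we put $\varphi(x,C)=\sum_{y\in C}\varphi(x,y)$.
\end{definition}

Naturality imposes two conditions on the matrix:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\varphi(x,y)=0$ if $f(y)>\kappa'f(x)$.
\item\label{E2} If $x$ and $x'$ are in the same cluster at $(\eps,\sigma)$, then $\varphi(x,C)=\varphi(x',C)$ for every cluster $C$ at $(\kappa\eps,\kappa'\sigma)$.
\end{enumerate}

\begin{lemma}\label{lem:projections}
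Let $N$ be a $(\lambda,\lambda')$-approximation of $\free S$. There are finitely many $(\lambda^2,\lambda'^2)$-endomorphisms $\varphi_i$ whose matrices add up to the identity, and such that the rank of each matrix is at most the size of some indecomposable summand of $N$.
\end{lemma}
\begin{proof}
Decompose $N=\bigoplus_iN_i$ into indecomposables, let $e_i$ be the idempotent of $N$ that projects onto $N_i$, and set $\varphi_i=v\circ e_i\circ u$. Let $\sigma=\max f$. The matrix of $\varphi_i$ describes $\varphi_i$ at the grade $(0,\sigma)$, where this map factors through $(N_i)_{(0,\lambda'\sigma)}$. This bounds the rank, and shows that only finitely many matrices are non-zero. Their sum describes $v\circ u$ at $(0,\sigma)$, which is the identity of $K^X$.
\end{proof}

A \deff{rooted subset}~\cite{AK} is the set of generators moved by a non-identity idempotent of $S$, and it induces a summand of $\free S$. Not all summands arise in this way, as an example in~\cite{AK} shows. A lack of rooted subsets is therefore not enough to force a large summand. The next condition is enough, and it still mentions only clusters.

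\begin{definition}
A subset $Z\subseteq X$ is \deff{shattered} if for all distinct $x,x',y\in Z$ there is a grade $(\eps,\sigma)$ such that $x$ and $x'$ are in the same cluster at $(\eps,\sigma)$, and $\{y\}$ is a cluster at $(\kappa\eps,\kappa'\sigma)$.

Two points $x,x'\in Z$ are \deff{linked in $Z$} if they are in the same cluster at some grade $(\eps,\sigma)$, and their cluster $C$ at $(\kappa\eps,\kappa'\sigma)$ has the following property: every $y\in C$ with $f(y)\leq\kappa'\max\{f(x),f(x')\}$ belongs to $Z$.
\end{definition}

\begin{proposition}\label{prop:rigid}
Let $Z$ be shattered, with $|Z|\geq2$, and let $\varphi$ be a $(\kappa,\kappa')$-endomorphism. There are functions $\alpha,\beta\colon Z\to K$ such that, for all distinct $x,y\in Z$,
\[
\varphi(x,y)=\beta(y)\qquad\text{and}\qquad\varphi(x,x)=\alpha(x)+\beta(x).
\]
They have the following properties.
\begin{enumerate}
\item If $x$ and $x'$ are linked in $Z$, then $\alpha(x)=\alpha(x')$.
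\item If $\kappa'=1$, then $\beta(x)=0$ for every $x\in Z$ other than the oldest.
\end{enumerate}
\end{proposition}
\begin{proof}
For distinct $x,x',y\in Z$, condition~\ref{E2} with $C=\{y\}$ gives $\varphi(x,y)=\varphi(x',y)$. This defines $\beta$, and then $\alpha$.

For (i), let $C$ be as in the definition of linked points. By~\ref{E1}, the points of $C\setminus Z$ contribute to neither $\varphi(x,C)$ nor $\varphi(x',C)$. So~\ref{E2} reads
\[
\alpha(x)+\sum_{y\in C\cap Z}\beta(y)=\alpha(x')+\sum_{y\in C\cap Z}\beta(y).
\]
For (ii), let $w$ be the oldest point of $Z$. Then $\beta(x)=\varphi(w,x)=0$ by~\ref{E1}.
\end{proof}

The simplest consequence is a converse to the construction of summands from rooted subsets.

\begin{corollary}\label{cor:converse}
Let $\kappa=\kappa'=1$, and suppose that $Z=X_\tau$ is shattered and has at least two points. Let $S'\subseteq S$ be generated by $Z$, and let $\rho$ be the idempotent of $S'$ that sends all generators to the oldest point $w$. Then every idempotent of $\free S$ restricts on $\free S'$ to one of $0$, $\free\rho$, $\Id-\free\rho$ and $\Id$.
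\end{corollary}
\begin{proof}
All pairs are linked in $Z$, through any grade at which $X$ is one cluster. By~\ref{E1} and Proposition~\ref{prop:rigid}, there are scalars with $\varphi(x)=\alpha x+\beta w$ for all $x\in Z$. Idempotency means that $\alpha^2=\alpha$ and $\beta(2\alpha+\beta-1)=0$, which leaves the four cases.
\end{proof}

\begin{example}\label{ex:byhand}
Any marked point set $Z$ can be shattered by adding younger points. Treat the triples $(x,x',y)$ one after the other. Choose a curve from $x$ to $x'$ that avoids $y$. Choose $\eps$ so small that the curve, and all points placed so far other than $y$, are farther than $\kappa\eps$ from $y$. Now place new points along the curve at steps of at most $\eps$, with marks greater than $\kappa'$ times all previous marks. Because of their marks, the points added for later triples do not disturb this one.
\end{example}

\section{A lower bound for all approximations}\label{sec:polynomial}

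A random sample carries out the construction of Example~\ref{ex:byhand} by itself. This gives our first answer to Question~\ref{q:main}.

\begin{theorem}\label{thm:polynomial}
For every $d\geq2$ and $\lambda\geq1$ there is a $\gamma>0$ with the following property. Sample $n$ points independently and uniformly from $[0,1]^d$, with independent uniform marks in $(0,1)$. With high probability, over every field, every $(\lambda,\lambda)$-approximation of $\free S$ has an indecomposable summand of size at least $n^\gamma$.
\end{theorem}

We first estimate the chance of treating one triple. Fix $\kappa\geq1$, a cube $D$, and distinct $x,x',y\in D$. A grade $(\eps,\sigma)$ is a \deff{witness in $D$} for $(x,x',y)$ if
\begin{enumerate}
\item $x$ and $x'$ are joined by a path with steps of length at most $\eps$ whose inner vertices lie in $\Pi_\sigma\cap D$, and
\item the closed ball of radius $\kappa\eps$ around $y$ lies in $D$, and contains neither $x$, nor $x'$, nor any point of $\Pi_{\kappa\sigma}\setminus\{y\}$.
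\end{enumerate}

\begin{lemma}\label{lem:witness}
There are $L>1$, $\sigma_*\geq1$ and $b>0$, depending only on $d$ and $\kappa$, such that the following holds. Let $D$ be a unit cube, and let $x,x',y\in D$ be fixed points at distance at least $\delta>0$ from each other and from the boundary of $D$. Let $\sigma_0\geq\sigma_*\delta^{-2d}$ and $m\geq1$. With probability at least $1-2e^{-bm}$ there is a witness $(\eps,\sigma)$ in $D$ with $\sigma_0\leq\sigma$ and $\kappa\sigma\leq L^m\sigma_0$.
\end{lemma}
\begin{proof}
Let $\omega$ be the volume of the unit ball, and put
\[
\nu=2\nu_c,\qquad A=2\nu\omega\kappa^{d+1},\qquad p=\tfrac12\,\theta(\nu)^2e^{-A}.
\]
Choose $L\geq2\kappa$ so large that $1+A\sum_{i\geq1}(e/L)^i\leq e^{p/4}$. Let $\sigma_k=L^k\sigma_0$, and define $\eps_k$ by $\sigma_k\eps_k^d=2\kappa\nu$. Note that $\delta\leq1$ and $\eps_k\leq(2\kappa\nu/\sigma_*)^{1/d}\delta^2$. Hence we can choose $\sigma_*$ so that $\sqrt{\eps_k}\leq\delta/(10\kappa)$, and so that the event in Theorem~\ref{thm:perc}(ii) has probability at least $1-p$ for $s=1/\eps_k$.

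\emph{Layer $0$} consists of the points of $\Pi$ with mark at most $\sigma_0$, and \emph{layer $k\geq1$} of those with mark in $(\sigma_{k-1},\sigma_k]$. The layers are independent. Let $H_k$ be the set of points in $D$ with mark in $(\sigma_k/(2\kappa),\sigma_k/\kappa]$. It is part of layer $k$, and scaling by $1/\eps_k$ turns it into a Poisson process of intensity $\nu$ in a cube of side $1/\eps_k$.

We say that $k\geq1$ is \emph{successful} if the following three events occur.
\begin{enumerate}[label=(\alph*)]
\item For both $z=x$ and $z=x'$, the graph $\cG_{\eps_k}(H_k\cup\{z\})$ has a path from $z$ to a point at distance more than $3\sqrt{\eps_k}$ from $z$.
\item Layer $k$ has no point within distance $\kappa\eps_k$ of $y$.
\item Exactly one component of $\cG_{\eps_k}(H_k)$ has diameter greater than $\sqrt{\eps_k}$.
\end{enumerate}
The event for $z$ in (a) is decided within distance $4\sqrt{\eps_k}$ of $z$, and has probability at least $\theta(\nu)$. Event (b) has probability at least $e^{-A}$. The three balls involved are disjoint and lie in $D$, so (a) and (b) hold together with probability at least $2p$. Event (c) fails with probability at most $p$. Thus each $k$ is successful with probability at least $p$, independently of the others. By the Chernoff bound, more than $pm/2$ of the indices $1,\dots,m$ are successful, except with probability $e^{-pm/8}$.

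We say that layer $j$ \emph{spoils} $k>j$ if it has a point within distance $\kappa\eps_k$ of $y$. Let $Y_j$ be the number of indices that it spoils. The $Y_j$ are independent. Since $\eps_k$ decreases with $k$,
\[
\Prob(Y_j\geq i)\leq\sigma_j\,\omega\kappa^d\eps_{j+i}^d=AL^{-i}\qquad(i\geq1).
\]
Therefore $\Exp[e^{Y_j}]\leq e^{p/4}$, and Markov's inequality gives $Y_0+\dots+Y_{m-1}<pm/2$, except with probability $e^{-pm/4}$.

So, with probability at least $1-2e^{-pm/8}$, some $k\leq m$ is successful and not spoiled. By (a), each of $x$ and $x'$ is adjacent to a component of $\cG_{\eps_k}(H_k)$ of diameter greater than $\sqrt{\eps_k}$, and by (c) it is the same component. No layer $j\leq k$ has a point within distance $\kappa\eps_k$ of $y$. Hence $(\eps_k,\sigma_k/\kappa)$ is a witness, and we can take $b=p/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Let $\kappa=\kappa'=\lambda^2$, and let $X$ consist of the $n$ oldest points of $\Pi$ in $D=[0,1]^d$. After dividing their marks by the next smallest mark, they have the law in the statement, so it suffices to treat $X$. With high probability, $X$ contains all points of $\Pi_{n/2}\cap D$.

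Let $0<\gamma\leq1/(24d)$, and put
\[
\tau=n^{2\gamma},\qquad\delta=\tau^{-3},\qquad\sigma_0=\sigma_*\delta^{-2d},\qquad m=\Big\lfloor\frac{\log n}{3\log L}\Big\rfloor .
\]
For large $n$ we have $\tau\leq\sigma_0$ and $L^m\sigma_0\leq\sigma_*n^{5/6}\leq n/2$. Let $Z=\Pi_\tau\cap D$. The probability that a point of $Z$ is within $\delta$ of another one, or of the boundary, is $O(\tau^2\delta^d+\tau\delta)=o(1)$.

By Lemma~\ref{lem:witness} and the Mecke formula, the expected number of triples in $Z$ that keep these distances, but have no witness as in the lemma, is at most $2\tau^3e^{-bm}$. This tends to $0$ if $\gamma<b/(18\log L)$. So, for such $\gamma$, the set $Z=X_\tau$ is shattered with high probability. Also with high probability, $Y=X_{\tau/\kappa}$ has more than $n^\gamma+1$ points.

Assume that these events occur, and take the $\varphi_i$ of Lemma~\ref{lem:projections} for a given approximation. Any two points of $Y$ are linked in $Z$, through a grade at which $X$ is one cluster. By Proposition~\ref{prop:rigid}, the function $\alpha$ of $\varphi_i$ takes a constant value $\alpha_i$ on $Y$. For distinct $x,x'\in Y$,
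\[
\sum_i\alpha_i=\sum_i\big(\varphi_i(x,x)-\varphi_i(x',x)\big)=1,
\]
so some $\alpha_i$ is non-zero. The $Y\times Y$ submatrix of this $\varphi_i$ is $\alpha_i$ times the identity plus a matrix of rank at most one. Its rank is at least $|Y|-1>n^\gamma$, and Lemma~\ref{lem:projections} provides the summand.
\end{proof}

\section{A linear lower bound on the size of the largest summand}\label{sec:linear}

We now allow general distributions. A probability density $g$ on $\bR^d\times(0,\infty)$ is \deff{admissible} if there is a point $x_0$ such that
\[
0<\int g(x_0,t)\,dt<\infty\qquad\text{and}\qquad\lim_{x\to x_0}\int|g(x,t)-g(x_0,t)|\,dt=0 .
\]

For instance, suppose that the positions have a density that is continuous and positive at $x_0$. Let the function value at $x$ be $h(x)+\xi$, where $h$ is continuous at $x_0$ and $\xi$ is independent noise with any density. We exponentiate the values to make them positive, which does not change the family of sublevel sets. The joint density is admissible, because translation is continuous in $L^1$. Taking $h=0$ gives independent random marks.

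\begin{theorem}\label{thm:linear}
For every $d\geq2$ there is a $\lambda_0>1$ with the following property. For each admissible density $g$ there is an $a>0$ such that, for $n$ marked points sampled independently from $g$, with high probability and over every field, every $(\lambda_0,1)$-approximation of $\free S$ has an indecomposable summand of size at least $an$.

In particular, with high probability the largest indecomposable summand of $\free S$ has between $an$ and $n$ generators.
\end{theorem}

A set of linear size will not be shattered as a whole, so we apply Proposition~\ref{prop:rigid} to many overlapping sets of bounded size. This causes a difficulty. To link points within a bounded set we need small clusters, that is, subcritical grades. But the links have to percolate. We resolve this by using two subcritical grades, where the second one makes up for the points that the first one lacks.

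\subparagraph{Two subcritical grades.}
For a cube $Q$, we write $Q^{(j)}$ for the concentric closed cube whose side is $j$ times as long. A \deff{unit cube} will now mean a cube of the integer grid. To each unit cube we attach an auxiliary random variable, independent of $\Pi$ and of the others.

\begin{lemma}\label{lem:sprinkle}
There are an $\eta>0$, depending only on $d$, and a Poisson process $H'$ of intensity $\eta$ on $\bR^d$ with the following properties.
\begin{enumerate}
\item The points of $H'$ in a unit cube $Q$ are determined by the auxiliary variable of $Q$ and by the points of $\Pi$ in $Q^{(3)}$ with mark in $(\nu_c,2\nu_c]$.
\item Let $x,z_1,\dots,z_k,x'$ be a path with steps of length at most $1$, where $k\geq1$ and all $z_i\in H'$. Then $x$ and $x'$ are joined by a path with steps of length at most $1/2$ whose inner vertices lie in $\Pi_{2\nu_c}$, each within $\ell^\infty$-distance $2$ of some $z_i$.
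\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide every unit cube, in the same way, into cubical cells of diameter at most $1/4$. Split $(\nu_c,2\nu_c]$ into equal intervals $J_v$, indexed by $v\in\{-1,0,1\}^d$. Call a unit cube $Q$ \emph{active} if, for every $v$, each cell of $Q+v$ contains a point of $\Pi$ with mark in $J_v$.

Different cubes $Q$ use disjoint sets $(Q+v)\times J_v$. So cubes are active independently, with a common probability in $(0,1)$, which we write as $1-e^{-\eta}$. Let $H'$ be empty in the inactive cubes. In an active cube, use the auxiliary variable to sample a Poisson process of intensity $\eta$ conditioned to be non-empty. Then $H'$ is a Poisson process of intensity $\eta$, and (i) holds.

For (ii), let $Q_i$ be the active cube containing $z_i$. The union of the $Q_i^{(3)}$ is connected and contains $x$ and $x'$. Each of its cells contains a point of $\Pi_{2\nu_c}$, and points in cells that touch are at distance at most $1/2$.
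\end{proof}

Fix $\tau>0$ and then $\kappa>1$ such that
\begin{equation}\label{eq:constants}
\nu_c-\eta<\tau<\nu_c,\qquad\kappa^d\tau<\nu_c,\qquad\kappa^d<2 .
\end{equation}
We set $\lambda_0=\sqrt\kappa$ and $\kappa'=1$, and we call the points of $\Pi_\tau$ \deff{old}. The graphs $\cG_\kappa(\Pi_\tau)$ and $\cG_{\kappa/2}(\Pi_{2\nu_c})$ are subcritical: scaled to radius $1$, they have intensities $\kappa^d\tau$ and $2\nu_c(\kappa/2)^d$, both less than $\nu_c$. On the other hand, $H'$ is independent of $\Pi_\tau$. So $H=\Pi_\tau\cup H'$ is a Poisson process of intensity $\tau+\eta>\nu_c$.

\subparagraph{Good blocks.}
Let $s\geq4$ be an integer and let $T\geq2\nu_c$. A \deff{block} is a cube of the grid $s\mathbb Z^d$, and two blocks are adjacent if they share a facet. For a block $B$, let $Z_B$ be the set of old points in $B^{(5)}$. We say that $B$ is \deff{good} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
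\item\label{G1} The graph $\cG_1(H\cap B^{(3)})$ has exactly one component $\Gamma_B$ of diameter at least $s/2$. The graph $\cG_1(H\cap B)$ has a component of diameter at least $s/2$ that contains three or more old points.
\item\label{G2} All components of $\cG_\kappa(\Pi_\tau\cap B^{(5)})$ and of $\cG_{\kappa/2}(\Pi_{2\nu_c}\cap B^{(5)})$ have diameter at most $s/2$.
\item\label{G3} Every triple of distinct points of $Z_B$ has a witness $(\eps,\sigma)$ in $B^{(7)}$ with $\tau\leq\sigma$ and $\kappa\sigma\leq T$.
\end{enumerate}
Whether $B$ is good depends only on the points of $\Pi$ in $B^{(7)}\times(0,T]$ and on the auxiliary variables in $B^{(3)}$.

\begin{lemma}\label{lem:good}
We can choose $s$ and $T$ so that the probability of a block being good is arbitrarily close to $1$.
\end{lemma}
\begin{proof}
As $s\to\infty$, Theorem~\ref{thm:perc} gives~\ref{G2} and the statements about diameters in~\ref{G1}, with high probability. The large component in $B$ then has at least $s/2$ points. Given $H$, each of them is old independently, with probability $\tau/(\tau+\eta)$. So~\ref{G1} holds with high probability too.

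Now fix $s$ and let $T\to\infty$. Apply Lemma~\ref{lem:witness} after scaling $B^{(7)}$ to side $1$. For each fixed triple of distinct positions in $B^{(5)}$, the probability of having no witness as in~\ref{G3} tends to $0$. By the Mecke formula and dominated convergence, so does the expected number of triples in $Z_B$ without such a witness.
\end{proof}

The next lemma is deterministic. It assumes nothing about the sample away from the good blocks.

\begin{lemma}\label{lem:glue}
Let $\mathcal B$ be a finite connected family of good blocks. Let $(X,f)$ be a marked point set and $F$ a non-decreasing function such that, for each $B\in\mathcal B$, the pairs $(x,F(f(x)))$ with $x\in X\cap B^{(7)}$ are exactly the points of $\Pi$ in $B^{(7)}\times(0,T]$. Then every $(\lambda_0,1)$-approximation of $\free S$ has an indecomposable summand of size at least $|\mathcal B|$.
\end{lemma}
\begin{proof}
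Every sublevel set of $F\circ f$ on $X$ is a sublevel set of $f$. Since $\kappa'=1$, we may therefore name grades by their values under $F$. For $B\in\mathcal B$, the set $Z_B$ is shattered in $X$ by~\ref{G3}. Let $w_B$ be its oldest point, and let $\varphi$ be a $(\kappa,1)$-endomorphism.

We claim that $\varphi(x,x)$ takes a single value $\alpha_B$ on the old points $x\neq w_B$ of $\Gamma_B$. Consider two old points $x,x'$ of $\Gamma_B$ that are joined in $\Gamma_B$ by a path without old inner vertices. If the path is an edge, they are in the same cluster at $(1,\tau)$. Otherwise, Lemma~\ref{lem:sprinkle} puts them in the same cluster at $(1/2,2\nu_c)$.

In either case, consider their cluster after multiplying the scale by $\kappa$. The point $x$ is at distance at least $s$ from the boundary of $B^{(5)}$, and $\kappa<s/2$. By~\ref{G2}, this cluster is contained in $B^{(5)}$, so all of its old points belong to $Z_B$. Thus $x$ and $x'$ are linked in $Z_B$. Any two old points of $\Gamma_B$ are connected by a chain of such pairs, and the claim follows from Proposition~\ref{prop:rigid}.

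Next, let $B,B'\in\mathcal B$ be adjacent. The large component in $B$ given by~\ref{G1} lies in both $B^{(3)}$ and $B'^{(3)}$, and hence in both $\Gamma_B$ and $\Gamma_{B'}$. One of its three old points differs from $w_B$ and $w_{B'}$, so $\alpha_B=\alpha_{B'}$.

For each $B\in\mathcal B$, choose an old point $x_B\neq w_B$ in that component. These points are distinct and do not depend on $\varphi$. As $\mathcal B$ is connected, we have shown that $\varphi(x_B,x_B)$ is the same for all $B\in\mathcal B$.

Finally, take the $\varphi_i$ of Lemma~\ref{lem:projections}. Their matrices add up to the identity, so for some $i$ this common diagonal entry is non-zero. By~\ref{E1}, the submatrix of $\varphi_i$ on the points $x_B$ is triangular. It is therefore invertible, and $\varphi_i$ has rank at least $|\mathcal B|$.
\end{proof}

\subparagraph{From the Poisson process to the sample.}
It remains to show that, near $x_0$, the sample agrees with $\Pi$ on most blocks.

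\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $q$ be as in Theorem~\ref{thm:sites}. By Lemma~\ref{lem:good}, fix $s$ and $T$ such that blocks are good with probability at least $(1+q)/2$. Put $g_0(t)=g(x_0,t)$ and $m_0=\int g_0$. Fix $\zeta>0$ with $(7s)^dT\zeta\leq(1-q)/4$, and a cube $U$ around $x_0$ on which $\int|g(x,t)-g_0(t)|\,dt\leq\zeta m_0$.

Let $\Psi$ be a Poisson process of unit intensity on the triples $(x,t,z)\in\bR^d\times(0,\infty)^2$. Order its points with $g(x,t)>0$ by the value of $z/g(x,t)$. These values form a Poisson process of rate $1$, and the pairs $(x,t)$ are independent samples from $g$. We take the first $n$ as our sample. With high probability, the $n$-th value lies between $n-n^{2/3}$ and $n+n^{2/3}$.

We compare the sample with the \emph{model}, which consists of the pairs $(x,t)$ with $z\leq ng_0(t)$. Define $r$ and $F$ by
\[
nm_0r^d=T,\qquad F(t)=\frac{T}{m_0}\int_0^tg_0 .
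\]
Under $(x,t)\mapsto(x/r,F(t))$, the model becomes a Poisson process of unit intensity on $\bR^d\times(0,T]$. We use it as the restriction of $\Pi$ to this set, and we scale the sample by $1/r$ as well.

Call a point of $\Psi$ an \emph{error} if $z$ lies between the smallest and the largest of the three numbers
\[
(n-n^{2/3})\,g(x,t),\qquad(n+n^{2/3})\,g(x,t),\qquad ng_0(t).
\]
On the event above, sample and model agree except at errors. The range of such $z$ has length at most $n|g(x,t)-g_0(t)|+2n^{2/3}g(x,t)$. Hence, if $rB^{(7)}\subseteq U$, the expected number of errors with $x\in rB^{(7)}$ is at most
\[
(7sr)^d\big(n\zeta m_0+2n^{2/3}(1+\zeta)m_0\big)=(7s)^dT\,(\zeta+o(1)).
\]
For large $n$ this is at most $(1-q)/2$.

Call such a block \emph{open} if it is good and there is no error over $rB^{(7)}$. Each block is open with probability at least $q$. Its state depends only on the points of $\Psi$ over $rB^{(7)}$ and on the auxiliary variables there, so the independence required by Theorem~\ref{thm:sites} holds. The blocks with $rB^{(7)}\subseteq U$ contain an array $\{1,\dots,m\}^d$ with
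\[
m^d=(1+o(1))\,\frac{\operatorname{vol}(U)}{(sr)^d}=(1+o(1))\,\frac{\operatorname{vol}(U)\,m_0}{s^dT}\,n .
\]
With high probability, at least $m^d/2$ open blocks form a connected family. Lemma~\ref{lem:glue} applies to this family and proves the theorem, with $a=\operatorname{vol}(U)m_0/(3s^dT)$. None of the events that we used depends on the field.
\end{proof}

\section{Discussion}

Together with~\cite{AK}, our results give a picture familiar from random graphs: many pieces of the smallest kind, next to one of macroscopic size. Removing intervals can shrink the input by a constant factor, but for noisy function values no decomposition does better than a constant factor. We have not optimized $a$, $\gamma$ or $\lambda_0$, and the values that the proofs give are far too weak to say anything about samples of practical size.

We have not shown that the giant summand is unique, or that its size divided by $n$ converges. For large approximation factors we prove only a polynomial bound, and we do not know the right exponent. The proofs also need $d\geq2$, and they need noise: if the mark is a smooth function of the position, the younger points do not return to the neighborhood of an old point at ever finer scales. Whether a giant summand exists in that case, in higher homological degree, or for the degree-Rips bifiltration remains open.

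\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. 63 (1991).

\bibitem{AK} \'A.~J. Alonso and M.~Kerber, \emph{Decomposition of zero-dimensional persistence modules via rooted subsets}, SoCG 2023, arXiv:2303.06118.

\bibitem{AKS} \'A.~J. Alonso, M.~Kerber, and P.~Skraba, \emph{Probabilistic analysis of multiparameter persistence decompositions into intervals}, SoCG 2024.

\bibitem{BBOS20} U.~Bauer, M.~B. Botnan, S.~Oppermann, and J.~Steen, \emph{Cotorsion torsion triples and the representation theory of filtered hierarchical clustering}, Adv. Math. 369 (2020).

\bibitem{BBOS25} U.~Bauer, M.~B. Botnan, S.~Oppermann, and J.~Steen, \emph{On the additive image of 0th persistent homology}, arXiv:2501.09132.

\bibitem{BS} U.~Bauer and L.~Scoccola, \emph{Multi-parameter persistence modules are generically indecomposable}, Int. Math. Res. Not. (2025), rnaf034.

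\bibitem{BBS} R.~Bindua, T.~Br\"ustle, and L.~Scoccola, \emph{Decomposing zero-dimensional persistent homology over rooted tree quivers}, arXiv:2411.19319.

\bibitem{Bje} H.~B. Bjerkevik, \emph{Stabilizing decomposition of multiparameter persistence modules}, Found. Comput. Math. (2025), arXiv:2305.15550.

\bibitem{BCB} M.~B. Botnan and W.~Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{BE} M.~Buchet and E.~G. Escolar, \emph{Realizations of indecomposable persistence modules of arbitrarily large dimension}, SoCG 2018.

\bibitem{CKMW} C.~Cai, W.~Kim, F.~M\'emoli, and Y.~Wang, \emph{Elder-rule-staircodes for augmented metric spaces}, SIAM J. Appl. Algebra Geom. 5 (2021).

\bibitem{CM} G.~Carlsson and F.~M\'emoli, \emph{Multiparameter hierarchical clustering methods}, in: Classification as a Tool for Research, Springer, 2010.

\bibitem{DP} J.-D. Deuschel and A.~Pisztora, \emph{Surface order large deviations for high-density percolation}, Probab. Theory Related Fields 104 (1996).

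\bibitem{DJK} T.~K. Dey, J.~Jendrysiak, and M.~Kerber, \emph{Decomposing multiparameter persistence modules}, SoCG 2025.

\bibitem{DX} T.~K. Dey and C.~Xin, \emph{Generalized persistence algorithm for decomposing multiparameter persistence modules}, J. Appl. Comput. Topol. 6 (2022).

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann, and A.~M. Stacey, \emph{Domination by product measures}, Ann. Probab. 25 (1997).

\bibitem{LCB} D.~Loiseaux, M.~Carri\`ere, and A.~J. Blumberg, \emph{Multi-parameter module approximation: an efficient and interpretable invariant for multi-parameter persistence modules with guarantees}, arXiv:2206.02026.

\bibitem{Pen} M.~Penrose, \emph{Random Geometric Graphs}, Oxford University Press, 2003.

\bibitem{PP} M.~D. Penrose and A.~Pisztora, \emph{Large deviations for discrete and continuous percolation}, Adv. in Appl. Probab. 28 (1996).

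\end{thebibliography}

\end{document}
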